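\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\one}{{\mathbf 1}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Joint small noise and large time deviations]{Large deviations
  for small noise and large time:\\ necessary and sufficient
  conditions\\ for the joint limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove the large deviation principle for the empirical process of
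  a diffusion when the noise vanishes and the time window diverges
  simultaneously, at arbitrary relative rates. This answers a question
  of Bertini, Gabrielli, and Landim, who treated the two iterated
  limits. More generally, for Markov processes that satisfy the
  Freidlin-Wentzell asymptotics on bounded time intervals, we give
  necessary and sufficient conditions for this principle. Degenerate
  noise and jumps are allowed. For non-degenerate diffusions the joint
  principle is equivalent to the one in which time diverges first,
  and it is strictly stronger than the one in which the noise vanishes
  first. We deduce the large deviations of the Gallavotti-Cohen
  observable in the joint limit.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{s:1}

Consider the stochastic differential equation on $\bb R^n$
\begin{equation}
  \label{sde}
  d\xi^\epsilon_t = b(\xi^\epsilon_t)\, dt
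  + \sqrt{2\epsilon}\,\sigma(\xi^\epsilon_t)\, dw_t,
  \qquad \xi^\epsilon_0=x,
\end{equation}
driven by a standard Brownian motion $w$. The time averages of
$\xi^\epsilon$ over $[0,T]$ are encoded in the \emph{empirical
process} $R_T$, a random translation invariant probability on the path
space. Its large deviations are described by the Donsker-Varadhan
theory \cite{dv} when $\epsilon$ is fixed and $T\to\infty$, and by the
Freidlin-Wentzell theory \cite{fw} when $T$ is fixed and
$\epsilon\to0$.

Bertini, Gabrielli, and Landim \cite[Thm.~2.2]{bgl} combined the two
theories. They assume that $a=\sigma\sigma^\dagger$ is bounded and
uniformly elliptic and that $b=-a\nabla V+c$, with $V$ confining and
$c$ bounded. They show that if the two limits are taken one after the
other, in either order, then $R_T$ satisfies a large deviation
principle with speed $T/\epsilon$. The rate function $\ms I(P)$ is the
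mean action per unit time of the stationary process $P$. They leave
open whether the principle holds when $(\epsilon,T)\to(0,\infty)$ in an
arbitrary way, and they also raise the small noise problem for general
Markov processes.

Simultaneous limits have been obtained for the occupation measure of
gradient systems. Budhiraja and Zoubouloglou \cite{bz} treat uniformly
elliptic diffusions with $b=-a\nabla V$ and a single, globally stable,
equilibrium; their basic example is a strongly convex $V$. Budhiraja
and Cerrai \cite{bc} extend this analysis to dissipative equations in
Hilbert spaces, see also \cite{bs} for mean field models. Estimates for
metastable diffusions on exponentially long windows are given in
\cite{dw}. Deviations with speed smaller than $T/\epsilon$, which we do
not consider, are studied in \cite{dgm,ks,ko}.

We prove the joint principle for the empirical process and determine
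exactly when it holds. For a family of Markov processes that obeys the
Freidlin-Wentzell asymptotics on bounded intervals, the upper bound
with a good rate function is equivalent to a recurrence condition, and
the lower bound is equivalent to a deterministic accessibility
condition (Theorem~\ref{t:1}). For diffusions, these conditions follow
from a Lyapunov function and from controllability respectively
(Theorem~\ref{t:2}). This covers the setting of \cite{bgl}, and it
requires neither ellipticity nor a decomposition of the drift. For
non-degenerate diffusions we also compare the limiting procedures
(Theorem~\ref{t:3}). Without any growth condition, the principle in
which $T\to\infty$ first implies the joint one. The principle in which
$\epsilon\to0$ first does not, even for a gradient drift with additive
noise. Under a one-sided Lipschitz condition the three principles are
equivalent to a simple deterministic criterion.

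The proofs do not use the Donsker-Varadhan theorem. We cut $[0,T]$ into
blocks whose lengths do not depend on $\epsilon$ and apply the
Freidlin-Wentzell estimates on each block. The error is
$o(1/\epsilon)$ per block, hence $o(T/\epsilon)$ in total, whatever the
relation between $T$ and $\epsilon$. Several ingredients are borrowed.
Block arguments and exponential Lyapunov functions are classical at
fixed noise \cite{dv,ds}. The recurrence condition is a small noise
version of the hyper-exponential recurrence of Wu \cite{wu}, which
characterizes the Donsker-Varadhan principle for irreducible strong
Feller processes. Generic paths of ergodic measures and closed loops
are used in \cite{bgl}, and the lower bound in \cite{bz} is also built
by alternating transfer and holding phases.

In the last section we obtain the joint large deviations of the
Gallavotti-Cohen observable \cite{gc,ls}, for which the iterated limits
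were analyzed in \cite{bdg,bgl}.

\section{Notation and main results}
\label{s:2}

Let $E$ be a closed subset of $\bb R^n$ and set
$B_r:=\{x\in E\colon |x|\le r\}$. Spaces of c\`adl\`ag paths carry the
Skorokhod topology. We write $(\theta_tX)_s:=X_{t+s}$ and
$\|X\|_T:=\sup_{0\le t\le T}|X_t|$, and $\dist$ always refers to this
uniform norm. Let $\ms P_\theta$ be the space of translation invariant
probabilities on $D(\bb R;E)$, with the weak topology. Given a path $X$
on $[0,T]$, let $X^T$ be the $T$-periodic path that agrees with $X$ on
$[0,T)$. As in \cite{bgl}, the empirical process is
\begin{equation*}
  R_T(X):=\frac 1T\int_0^T\!dt\,\delta_{\theta_tX^T}\in\ms P_\theta .
\end{equation*}
For each small $\epsilon>0$, let $\{\bb P^\epsilon_x\}_{x\in E}$ be a
time homogeneous Markov family on $D([0,\infty);E)$, strong Markov with
respect to the right continuous canonical filtration. The next
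assumption is the usual Freidlin-Wentzell asymptotics.

\begin{assumption}
  \label{a:fw}
  There are functionals $I_{[0,T]}\colon D([0,T];E)\to[0,+\infty]$,
  $T>0$, infinite on discontinuous paths, with the following
  properties.
  \begin{itemize}
  \item[(i)] $I_{[0,T+S]}=I_{[0,T]}+I_{[0,S]}\circ\theta_T$.
  \item[(ii)] For $K\subset E$ compact and $M\ge0$, the set
    \[
      \Phi_T(K,M):=\{Y\colon Y_0\in K,\ I_{[0,T]}(Y)\le M\}
    \]
    is compact in $C([0,T];E)$.
  \item[(iii)] As $\epsilon\to0$ and $y\to x$, the laws
    $\bb P^\epsilon_y$ satisfy on $D([0,T];E)$ the large deviation
    principle with speed $\epsilon^{-1}$ and rate function equal to
    $I_{[0,T]}(Y)$ if $Y_0=x$ and to $+\infty$ otherwise.
  \end{itemize}
\end{assumption}

Define the affine functional
$\ms I(P):=\int\!dP\,I_{[0,1]}$ on $\ms P_\theta$. We are interested in
the bounds
\begin{align}
  \label{ub}
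  \varlimsup_{T,\epsilon}\ \sup_{x\in K}\frac\epsilon T
  \log\bb P^\epsilon_x(R_T\in\ms C)&\le-\inf_{\ms C}\ms I,\\
  \label{lb}
  \varliminf_{T,\epsilon}\ \inf_{x\in K}\frac\epsilon T
  \log\bb P^\epsilon_x(R_T\in\ms O)&\ge-\inf_{\ms O}\ms I,
\end{align}
for all compact $K\subset E$, closed $\ms C\subset\ms P_\theta$, and
open $\ms O\subset\ms P_\theta$. Unless otherwise stated the limits are
unrestricted, that is,
\begin{equation*}
  \varlimsup_{T,\epsilon}:=\lim_{k\to\infty}\
  \sup_{T\ge k,\ \epsilon\le1/k},\qquad\qquad
  \varliminf_{T,\epsilon}:=\lim_{k\to\infty}\
  \inf_{T\ge k,\ \epsilon\le1/k}.
\end{equation*}
We say that the \emph{joint principle} holds if $\ms I$ is good, i.e.\
it has compact sublevel sets, and \eqref{ub}, \eqref{lb} hold. The
\emph{time-first principle} is the same statement with iterated limits
in which $T\to\infty$ is the inner one. In the \emph{noise-first
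principle} the inner limit is $\epsilon\to0$. The joint principle
implies the other two.

Let $\tau_r:=\inf\{t\ge1\colon|X_t|<r\}$. The recurrence and
accessibility conditions are the following.
\begin{itemize}
\item[(R)] For each $\lambda>0$ there is $r>0$ such that, for every
  compact $K\subset E$,
  \begin{equation*}
    \varlimsup_{\epsilon\to0}\ \sup_{x\in K}\,\epsilon\log
    \bb E^\epsilon_x\big(e^{\lambda\tau_r/\epsilon}\big)<+\infty .
  \end{equation*}
\item[(A)] For each $x\in E$ and each ergodic $P\in\ms P_\theta$ with
  $\ms I(P)<+\infty$, there are $S_k\to\infty$ and
  $Y^k\in C([0,S_k];E)$ such that
  \begin{equation*}
    Y^k_0=x,\qquad R_{S_k}(Y^k)\to P,\qquad
    \varlimsup_{k\to\infty}\frac1{S_k}I_{[0,S_k]}(Y^k)\le\ms I(P).
  \end{equation*}
\end{itemize}
We call the system \emph{controllable} if for all $x,y\in E$ there is a
path of finite action, of any duration, from $x$ to $y$.

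\begin{theorem}
  \label{t:1}
  Under Assumption~\ref{a:fw}, the joint principle holds if and only
  if {\rm(R)} and {\rm(A)} hold. More precisely:
  \begin{itemize}
  \item[(i)] $\ms I$ is good and \eqref{ub} holds if and only if
    {\rm(R)} holds;
  \item[(ii)] \eqref{lb} holds if and only if {\rm(A)} holds;
  \item[(iii)] every controllable system satisfies {\rm(A)}.
  \end{itemize}
\end{theorem}

Condition (R) is trivially met when $E$ is compact. We now specialize
to \eqref{sde}. Here $E=\bb R^n$, the coefficients $b,\sigma$ are
always assumed locally Lipschitz, $a:=\sigma\sigma^\dagger$,
$L_\epsilon f:=\epsilon\tr(aD^2f)+b\cdot\nabla f$, and
\begin{equation}
  \label{act}
  I_{[0,T]}(Y):=\inf\Big\{\frac14\int_0^T\!dt\,|u_t|^2\colon\
  Y_t=Y_0+\int_0^t\!ds\,\big[b(Y_s)+\sigma(Y_s)u_s\big]\Big\}.
\end{equation}
If $a$ is invertible this is the action
$\frac14\int_0^T dt\,[\dot Y-b(Y)]\cdot a^{-1}(Y)[\dot Y-b(Y)]$ used in
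\cite{bgl}, and the system is controllable because segments have finite
action.

\begin{theorem}
  \label{t:2}
  Assume that there are $\epsilon_0>0$ and a non-negative
  $U\in C^2(\bb R^n)$ such that, as $|x|\to\infty$,
  \begin{equation}
    \label{lyap}
    U(x)\to+\infty,\qquad
    H(x):=\max_{0\le\epsilon\le\epsilon_0}
    \big[L_\epsilon U+\nabla U\cdot a\nabla U\big](x)\to-\infty .
  \end{equation}
  Then the solution to \eqref{sde} does not explode for
  $\epsilon\le\epsilon_0$, and Assumption~\ref{a:fw} and {\rm(R)} hold.
  If the system is also controllable, the joint principle holds.
\end{theorem}

We give three examples, writing $\langle x\rangle:=(1+|x|^2)^{1/2}$.

(a) The hypotheses of \cite{bgl} imply that $a$ is bounded and
uniformly elliptic, $b=-a\nabla V+c$ with $c$ bounded, $V\ge0$ and
$|\nabla V|$ diverge at infinity, and
$\epsilon_*\tr(aD^2V)\le\nabla V\cdot a\nabla V$ outside a compact set
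for some $\epsilon_*>0$. With $U=V/2$ and $\epsilon_0=\epsilon_*/4$ we
get, for large $|x|$,
\begin{equation}
  \label{hbgl}
  H\le-\tfrac18\,\nabla V\cdot a\nabla V+\tfrac12\,c\cdot\nabla V .
\end{equation}
Thus \cite[Thm.~2.2]{bgl} holds in the unrestricted joint limit.

(b) If $a$ is bounded and $b(x)\cdot x/|x|\to-\infty$, then
$U=\langle x\rangle$ satisfies \eqref{lyap}.

(c) Consider the Langevin dynamics $dq=p\,dt$,
$dp=[-\nabla V(q)+c(q)-p]\,dt+\sqrt{2\epsilon}\,dw$, where
$0\le V\in C^2$, $\nabla V(q)\cdot q/|q|\to+\infty$, and $c\in C^1$ is
bounded. It is controllable, since every smooth curve $t\mapsto q_t$
gives a path $(q,\dot q)$ of finite action. In the spirit of \cite{wu},
take $4U=\frac12|p|^2+V(q)+p\cdot q/(4\langle q\rangle)+1$. Then
$4H\le-\frac12|p|^2-\nabla V\cdot q/(4\langle q\rangle)+C(1+|p|)$, so
the joint principle holds.

For non-degenerate diffusions Assumption~\ref{a:fw} need not be
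imposed. As we shall see, it follows from the next condition, which is
itself necessary.
\begin{itemize}
\item[(B)] For $K$ compact and $S,M>0$, the endpoints of the paths that
  start in $K$, have duration at most $S$, and have action at most $M$
  form a bounded set.
\end{itemize}

\begin{theorem}
  \label{t:3}
  Assume that $a(x)$ is invertible for each $x$ and that the solution
  to \eqref{sde} does not explode for small $\epsilon$.
  \begin{itemize}
  \item[(i)] The joint and the time-first principles are equivalent.
    They hold if and only if {\rm(B)} and {\rm(R)} hold.
  \item[(ii)] Let $a$ be bounded and uniformly elliptic, and assume that
    for some $L>0$
    \begin{equation}
      \label{osl}
      [b(x)-b(y)]\cdot(x-y)\le L\,(1+|x-y|^2),\qquad x,y\in\bb R^n .
    \end{equation}
    Then the three principles are equivalent. They hold if and only if
    $\ms I$ is good and no solution to $\dot x=b(x)$ satisfies
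    $|x_t|\to\infty$ as $t\to+\infty$.
  \item[(iii)] There is $V\in C^\infty(\bb R^2)$, with $V(x)\ge|x|^2$
    and $|\nabla V(x)|\to\infty$, such that for $b=-\nabla V$ and
    $\sigma$ the identity the noise-first principle holds and the other
    two fail.
  \end{itemize}
\end{theorem}

We close this section with some elementary facts. The uniform distance
from a compact set of continuous paths is a continuous function on
$D([0,T];E)$. Hence Assumption~\ref{a:fw} and Varadhan's lemma
\cite[Lemma~4.3.6]{dz} give
\begin{gather}
  \label{f1}
  \varliminf_{\epsilon\to0,\ y\to Y_0}\epsilon\log
  \bb P^\epsilon_y\big(\|X-Y\|_T<\eta\big)\ge-I_{[0,T]}(Y),\\
  \label{f2}
  \varlimsup_{\epsilon\to0}\ \sup_{x\in K}\epsilon\log\bb P^\epsilon_x
  \big(\dist(X,\Phi_T(K,M))\ge\eta\big)\le-M,\\
  \label{f3}
  \varlimsup_{\epsilon\to0}\ \sup_{x\in K}\epsilon\log
  \bb E^\epsilon_x\big(e^{h/\epsilon}\big)
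  \le\sup_{Y\colon Y_0\in K}\big[h(Y)-I_{[0,T]}(Y)\big],
\end{gather}
for $Y$ continuous, $\eta>0$, $K$ compact, and $h$ bounded and
continuous on $D([0,T];E)$.

Under a translation invariant law, a jump at a given time has
probability zero. Therefore the marginal of $P\in\ms P_\theta$ on
$D([0,T];E)$ depends continuously on $P$, and so does
$P(h):=\int\!dP\,h$. In particular the sets
\begin{equation*}
  \ms C_r:=\big\{P\in\ms P_\theta\colon P(|X_0|\ge r)\ge1/2\big\}
\end{equation*}
are closed. They decrease to the empty set, so that
\begin{equation}
  \label{ell}
  \text{if $\ms I$ is good, then }\
  \ell(r):=\inf_{\ms C_r}\ms I\to+\infty\ \text{ as } r\to\infty .
\end{equation}
Finally, we denote by $\tau^{(k)}_r$ the iterates of $\tau_r$, namely
$\tau_r^{(0)}=0$ and
$\tau_r^{(k+1)}=\tau_r^{(k)}+\tau_r\circ\theta_{\tau_r^{(k)}}$. Then
$\tau_r^{(k)}\ge k$ and, for $k\ge1$, the path is in $B_r$ at time
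$\tau_r^{(k)}$ whenever this time is finite.

\section{Upper bound in the joint limit}
\label{s:3}

Assumption~\ref{a:fw} is in force in this section and in the next one.
For a measurable $h\ge0$ on $D([0,1];E)$ set
\begin{equation*}
  \Lambda(h):=\sup_{K\text{ compact}}\ \varlimsup_{T,\epsilon}\
  \sup_{x\in K}\frac\epsilon T\log\bb E^\epsilon_x
  \Big(\exp\Big\{\frac1\epsilon\int_0^T\!dt\,h(\theta_tX)\Big\}\Big).
\end{equation*}
The functional $\Lambda$ is non-negative, monotone and, by H\"older's
inequality, convex. The next statement reduces the upper bound to an
estimate on the time spent far from the origin.

\begin{proposition}
  \label{p:ub}
  Assume that
  \begin{equation}
    \label{tight}
    \text{for each $\lambda>0$ there is $\rho>0$ such that }\
    \Lambda\big(\lambda\one\{|X_0|>\rho\}\big)=0 .
  \end{equation}
  Then $\ms I$ is good and \eqref{ub} holds. The same is true if
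  $\varlimsup_{T,\epsilon}$ is replaced by
  $\varlimsup_{T\to\infty}\varlimsup_{\epsilon\to0}$ both in \eqref{ub}
  and in the definition of $\Lambda$.
\end{proposition}

We first deduce the characterization of the upper bound.

\begin{proof}[Proof of Theorem~\ref{t:1}, item (i)]
  We show that (R) implies \eqref{tight}. Fix $\lambda$, let $r$ be
  the radius that (R) associates to $2\lambda$, and write
  $\tau=\tau_r$. There is $S>0$ such that
  $\bb E^\epsilon_x(e^{2\lambda\tau/\epsilon})\le e^{\lambda S/\epsilon}$
  for $x\in B_r$ and $\epsilon$ small. Choose $\rho$ such that
  $\|Y\|_S\le\rho-1$ for all $Y\in\Phi_S(B_r,\lambda S+1)$. By
  \eqref{f2}, $\bb P^\epsilon_x(\|X\|_S>\rho)\le e^{-\lambda S/\epsilon}$
  for $x\in B_r$ and $\epsilon$ small. Set
  $A_t:=\int_0^t ds\,\one\{|X_s|>\rho\}$. If $\tau\le S$ and
  $\|X\|_S\le\rho$ then $A_\tau=0$. Therefore, for $x\in B_r$,
  \begin{equation*}
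    \bb E^\epsilon_x\big(e^{\lambda A_\tau/\epsilon}\big)
    \le1+e^{\lambda S/\epsilon}\,\bb P^\epsilon_x(\|X\|_S>\rho)
    +e^{-\lambda S/\epsilon}\,
    \bb E^\epsilon_x\big(e^{2\lambda\tau/\epsilon}\big)\le3 .
  \end{equation*}
  Since $\tau^{(\lceil T\rceil)}\ge T$, the strong Markov property gives
  $\bb E^\epsilon_x(e^{\lambda A_T/\epsilon})\le
  3^T\,\bb E^\epsilon_x(e^{\lambda\tau/\epsilon})$ for every $x\in E$.
  Using (R) once more we obtain \eqref{tight}, and
  Proposition~\ref{p:ub} applies.

  Conversely, let $\ms I$ be good and let \eqref{ub} hold. Given
  $\lambda$, use \eqref{ell} to pick $r$ with $\ell(r)>\lambda+1$. For
  $T\ge2$ we have $\{\tau_r>T\}\subset\{R_T\in\ms C_r\}$. Hence, given a
  compact $K$, there is $T_0$ such that
  $\bb P^\epsilon_x(\tau_r>T)\le e^{-(\lambda+1)T/\epsilon}$ for
  $x\in K$, $T\ge T_0$, and $\epsilon\le1/T_0$. Thus
  \begin{equation}
    \label{tail}
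    \bb E^\epsilon_x\big(e^{\lambda\tau_r/\epsilon}\big)
    \le e^{\lambda T_0/\epsilon}+\frac\lambda\epsilon
    \int_{T_0}^\infty\!dT\,e^{\lambda T/\epsilon}\,
    \bb P^\epsilon_x(\tau_r>T)\le e^{\lambda T_0/\epsilon}+\lambda,
  \end{equation}
  which proves (R).
\end{proof}

The proof of Proposition~\ref{p:ub} rests on two lemmas. All the
arguments in the rest of this section apply to both limiting procedures
in its statement.

\begin{lemma}
  \label{l:1}
  Let $h\ge0$ be bounded and continuous on $D([0,1];E)$.
  \begin{itemize}
  \item[(i)] If $h\le I_{[0,1]}$ and $h(X)=0$ whenever $X_0$ is outside
    some compact set, then $\Lambda(h)=0$.
  \item[(ii)] $P(h)\le\ms I(P)+\Lambda(h)$ for every
    $P\in\ms P_\theta$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (i) Let $\kappa_\epsilon:=\sup_{x\in E}\epsilon\log
  \bb E^\epsilon_x(e^{h/\epsilon})$. The expectation equals $1$ for $x$
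  outside a compact set, so $\kappa_\epsilon\to0$ by \eqref{f3}. With
  $N=\lceil T\rceil$, Jensen's inequality and the Markov property give,
  for all $x$, $T$, and $\epsilon$,
  \begin{equation*}
    \bb E^\epsilon_x\Big(e^{\frac1\epsilon\int_0^Tdt\,h(\theta_tX)}\Big)
    \le\int_0^1\!ds\,\bb E^\epsilon_x
    \Big(e^{\frac1\epsilon\sum_{k=0}^{N-1}h(\theta_{s+k}X)}\Big)
    \le e^{N\kappa_\epsilon/\epsilon}.
  \end{equation*}

  (ii) Let $Y\in C([0,\infty);E)$ and $T\in\bb N$. By dominated
  convergence, the map $X\mapsto\int_0^Tdt\,h(\theta_tX)$ is continuous
  for the norm $\|\cdot\|_{T+1}$. Hence, by \eqref{f1},
  \begin{equation*}
    J_T(Y):=\int_0^T\!dt\,h(\theta_tY)-I_{[0,T+1]}(Y)
    \le\varliminf_{\epsilon\to0}\epsilon\log\bb E^\epsilon_{Y_0}
    \Big(e^{\frac1\epsilon\int_0^Tdt\,h(\theta_tX)}\Big),
  \end{equation*}
  so that $\varlimsup_TJ_T(Y)/T\le\Lambda(h)$. If $\ms I(P)<+\infty$,
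  then $P$ is concentrated on continuous paths and
  $P(J_T)=TP(h)-(T+1)\ms I(P)$. Since $J_T/T\le\sup h$, the claim
  follows from Fatou's lemma.
\end{proof}

\begin{lemma}
  \label{l:2}
  Assume \eqref{tight}. There are compact sets
  $\Gamma_j\subset C([0,1];E)$ such that the functions
  $g_{j,m}:=j\wedge[m\dist(\cdot,\Gamma_j)]$ satisfy
  $\Lambda(g_{j,m})=0$ for all $j,m\in\bb N$. Moreover, a sequence
  $\{P_k\}\subset\ms P_\theta$ is pre-compact if
  $\alpha:=\sup_{j,m}\varlimsup_kP_k(g_{j,m})<+\infty$.
\end{lemma}

\begin{proof}
  Let $\rho$ be given by \eqref{tight} for $\lambda=2j$, and large
  enough that $B_\rho\neq\emptyset$. Set
  $\Gamma_j:=\Phi_1(B_{\rho+1},2j)$ and
  \[
    h(X):=2\,\big[1\wedge(\rho+1-|X_0|)^+\big]\,g_{j,m}(X).
  \]
  If $h(X)>0$ then $X_0\in B_{\rho+1}$ and $X\notin\Gamma_j$, so that
  $I_{[0,1]}(X)>2j\ge h(X)$. Thus $\Lambda(h)=0$ by Lemma~\ref{l:1}. As
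  $g_{j,m}\le\frac12\big(h+2j\one\{|X_0|>\rho\}\big)$, convexity yields
  $\Lambda(g_{j,m})=0$.

  For the second statement, fix $\eta>0$ and take $m\ge j/\eta$. By
  Chebyshev's inequality,
  $\varlimsup_kP_k(\dist(X,\Gamma_j)\ge\eta)\le\alpha/j$. The paths in
  $\Gamma_j$ are uniformly bounded and equicontinuous, and $j,\eta$ are
  arbitrary. Denoting by $\omega_\delta$ the modulus of continuity on
  $[0,1]$, we deduce that for each $\eta>0$
  \begin{equation*}
    \lim_{\rho\to\infty}\varlimsup_kP_k(\|X\|_1>\rho)=0,\qquad
    \lim_{\delta\to0}\varlimsup_kP_k(\omega_\delta(X)>3\eta)=0 .
  \end{equation*}
  By translation invariance the same holds on every bounded interval.
  These are the standard sufficient conditions for tightness in the
  Skorokhod space \cite[Thm.~15.5]{bi}, and $\ms P_\theta$ is closed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ub}]
  By item (ii) of Assumption~\ref{a:fw}, $I_{[0,1]}$ is lower
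  semi-continuous on $D([0,1];E)$. It is therefore the increasing limit
  of bounded continuous functions $f_m\ge0$. Multiplying by a cutoff, we
  may assume that $f_m(X)=0$ for $|X_0|\ge m$. Then $\Lambda(f_m)=0$ by
  Lemma~\ref{l:1}, and $\ms I(P)=\sup_mP(f_m)$ by monotone convergence.
  In particular $\ms I$ is lower semi-continuous. By
  Lemmas~\ref{l:1} and \ref{l:2} we have $P(g_{j,m})\le\ms I(P)$, so
  the sublevel sets of $\ms I$ are pre-compact. Hence $\ms I$ is good.

  Let $h_1,h_2,\ldots$ be an enumeration of all the functions $f_m$ and
  $g_{j,m}$. Let $\ms C$ be closed and $0<\alpha<\inf_{\ms C}\ms I$. We
  claim that
  \[
    \ms C\subset\bigcup_{i\le k}\{P\colon P(h_i)>\alpha\}
    \qquad\text{for some $k$.}
  \]
  Otherwise there are $P_k\in\ms C$ with $P_k(h_i)\le\alpha$ for
  $i\le k$. By Lemma~\ref{l:2} they have a cluster point $P\in\ms C$.
  It satisfies $P(f_m)\le\alpha$ for all $m$, so $\ms I(P)\le\alpha$, a
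  contradiction.

  The paths $\theta_tX^T$ and $\theta_tX$ agree on $[0,1]$ if
  $0\le t<T-1$. Hence
  $T\,R_T(h_i)\le\int_0^Tdt\,h_i(\theta_tX)+\sup h_i$. Since
  $\Lambda(h_i)=0$, Chebyshev's inequality gives
  \begin{equation*}
    \varlimsup_{T,\epsilon}\ \sup_{x\in K}\frac\epsilon T\log
    \bb P^\epsilon_x\big(R_T(h_i)>\alpha\big)\le-\alpha .
  \end{equation*}
  We conclude by a union bound over $i\le k$, letting
  $\alpha\uparrow\inf_{\ms C}\ms I$.
\end{proof}

\section{Lower bound in the joint limit}
\label{s:4}

We first fix a convenient distance. Let $\chi_m(t):=1\wedge(m-|t|)^+$
and let $d_m$ be the Skorokhod distance on $D([-m,m];\bb R^n)$. The
topology of $D(\bb R;E)$ is induced by
$d(X,Y):=\sum_{m\ge1}2^{-m}[1\wedge d_m(\chi_mX,\chi_mY)]$, which
satisfies
\[
  d(X,Y)\le\sup_{|t|\le m}|X_t-Y_t|+2^{-m},\qquad m=0,1,2,\ldots
\]
For a signed measure $\mu$, let $\|\mu\|$ be the supremum of $\mu(f)$
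over the $1$-Lipschitz functions $f$ with $|f|\le1$. This norm metrizes
$\ms P_\theta$. Let $X\in D(\bb R;E)$ and let $Y$ be a path on $[0,S]$
with $|X_{t+s}-Y_s|\le\eta$ for $0\le s<S$. Then
\begin{equation}
  \label{paste}
  \Big\|\int_t^{t+S}\!ds\,\delta_{\theta_sX}-S\,R_S(Y)\Big\|
  \le\int_0^S\!ds\,\big[\eta+2^{-\lfloor s\wedge(S-s)\rfloor}\big]
  \le\eta S+4 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:1}, item (ii)]
  Assume (A). Fix a compact set $K$, a probability $P\in\ms P_\theta$
  with $\ms I(P)<+\infty$, and $\delta\in(0,1)$. It is enough to prove
  that
  \begin{equation}
    \label{loc}
    \varliminf_{T,\epsilon}\ \inf_{x\in K}\frac\epsilon T\log
    \bb P^\epsilon_x\big(\|R_T-P\|<10\,\delta\big)
    \ge-\frac{\ms I(P)+2\delta}{1-\delta}.
  \end{equation}

  \smallskip\noindent\emph{Step 1. Ergodic components.}
  Apply the law of large numbers to an independent sample from the
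  ergodic decomposition of $P$. This gives ergodic $P_1,\ldots,P_N$
  such that
  \begin{equation*}
    \Big\|\frac1N\sum_{i}P_i-P\Big\|<\delta,\qquad
    \frac1N\sum_{i}\ms I(P_i)<\ms I(P)+\delta .
  \end{equation*}
  Set $\beta_i:=[\ms I(P_i)+\delta]/(1-\delta)$. Choose $r$ such that
  $P_i(|X_0|<r)>1-\delta$ for all $i$. Enlarging $K$, we may assume
  $B_{r+1}\subset K$.

  \smallskip\noindent\emph{Step 2. A finite family of paths.}
  We claim that for each $i$ and each $x\in K$ there are $S\ge1/\delta$
  and $Y\in C([0,S];E)$ with $Y_0=x$, $I_{[0,S]}(Y)<\beta_iS$, and
  \begin{equation}
    \label{blk1}
    |Y_S|<r,\qquad\|R_S(Y)-P_i\|\le3\delta .
  \end{equation}
  Indeed, take $(S',Y)=(S_k,Y^k)$ from (A) with $k$ large. The path $Y$
  spends a time larger than $(1-\delta)S'$ in $\{|x|<r\}$, so there is
  $S\in[(1-\delta)S',S']$ with $|Y_S|<r$. We have
  $I_{[0,S]}(Y)<S'[\ms I(P_i)+\delta]\le\beta_iS$. Moreover
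  $\|R_S(Y)-R_{S'}(Y)\|\le2\delta+4/S'$ by \eqref{paste}. The claim
  follows.

  By \eqref{f1}, for $y$ in a neighborhood of $x$ and $\epsilon$ small,
  \begin{equation}
    \label{blk2}
    \bb P^\epsilon_y\big(\|X-Y\|_S<\delta\big)\ge
    e^{-\beta_iS/\epsilon}.
  \end{equation}
  For each $i$, cover $K$ by finitely many such neighborhoods. We obtain
  $\epsilon_1>0$ and a Borel map $(i,y)\mapsto(S^{i,y},Y^{i,y})$ on
  $\{1,\ldots,N\}\times K$, taking finitely many values, for which
  $S^{i,y}\ge1/\delta$ and \eqref{blk1}, \eqref{blk2} hold whenever
  $\epsilon<\epsilon_1$. Let $S^*:=\max S^{i,y}$. None of these objects
  depends on $T$.

  \smallskip\noindent\emph{Step 3. Iteration.}
  Fix $T>0$, $\epsilon<\epsilon_1$, $x\in K$, and set $t_0:=0$. Suppose
  that $t_k<T$ and $y:=X_{t_k}\in K$. Let $i=i_k$ be the index such that
  $t_k\in[(i-1)T/N,iT/N)$, and set $t_{k+1}:=t_k+S^{i,y}$. We call
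  $[t_k,t_{k+1})$ a block of type $i$, and we say that it is successful
  if $\|\theta_{t_k}X-Y^{i,y}\|_{S^{i,y}}<\delta$. In this case
  $X_{t_{k+1}}\in B_{r+1}\subset K$, and the construction goes on if
  $t_{k+1}<T$. We stop at the first failure. There are at most
  $\delta T+1$ blocks.

  Let $G$ be the event that there is no failure. By \eqref{blk2} and the
  Markov property at the times $t_k$,
  \begin{equation*}
    \bb E^\epsilon_x\Big(\one_G\,\exp\Big\{\frac1\epsilon
    \sum_k\beta_{i_k}(t_{k+1}-t_k)\Big\}\Big)\ge1 .
  \end{equation*}
  On $G$ the total length of the blocks of type $i$ differs from $T/N$
  by at most $S^*$. Therefore
  \begin{equation}
    \label{pg}
    \bb P^\epsilon_x(G)\ge
    \exp\Big\{-\frac1\epsilon\Big(\frac TN+S^*\Big)\sum_i\beta_i\Big\}.
  \end{equation}
  By \eqref{paste} and \eqref{blk1}, a successful block of length $S$
  contained in $[0,T)$ satisfies
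  \begin{equation*}
    \Big\|\int_{t_k}^{t_{k+1}}\!ds\,\delta_{\theta_sX^T}-S\,P_{i_k}\Big\|
    \le4\delta S+4\le8\delta S .
  \end{equation*}
  On $G$ these blocks cover $[0,T)$ except for an interval of length at
  most $S^*$. Summing over them, we get
  $\|R_T-P\|\le9\delta+3NS^*/T$ on $G$. Together with \eqref{pg}, this
  proves \eqref{loc}.

  \smallskip\noindent\emph{Necessity of {\rm(A)}.}
  Assume \eqref{lb}, and fix $x$ and $P$ with $\ms I(P)<+\infty$. For
  each $k$ there is $S_k\ge k$ such that, with
  $M_k:=S_k[\ms I(P)+1/k]$,
  \[
    \varliminf_{\epsilon\to0}\epsilon\log
    \bb P^\epsilon_x\big(\|R_{S_k}-P\|<1/k\big)>-M_k .
  \]
  By \eqref{f2}, this event contains a path at uniform distance less
  than $1/k$ from some $Y^k\in\Phi_{S_k}(\{x\},M_k)$. By \eqref{paste},
  $\|R_{S_k}(Y^k)-P\|\le6/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}, item (iii)]
  Let $P$ be ergodic with $\ms I(P)<+\infty$. By additivity,
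  $I_{[0,S]}(Z)\le\int_{-1}^Sdt\,I_{[0,1]}(\theta_tZ)$ for every path
  $Z$. Birkhoff's theorem thus provides a continuous $Z$ such that
  $S^{-1}\int_0^Sdt\,\delta_{\theta_tZ}\to P$ and
  $\varlimsup_SS^{-1}I_{[0,S]}(Z)\le\ms I(P)$. Let $Y$ be a path of
  finite action from $x$ to $Z_0$, followed by $Z$. By \eqref{paste},
  the restrictions of $Y$ to $[0,k]$ meet the requirements in (A).
\end{proof}

\section{Diffusions and the order of the limits}
\label{s:5}

From now on $\bb P^\epsilon_x$ is the law of the solution to
\eqref{sde} and the action is \eqref{act}. We write
$M_t:=X_t-X_0-\int_0^tds\,b(X_s)$. This is a local martingale with
quadratic variation $2\epsilon\int_0^tds\,a(X_s)$.

\begin{lemma}
  \label{l:3}
  Assume that there is no explosion for small $\epsilon$. Then
  \eqref{f1} holds. If {\rm(B)} holds, so does Assumption~\ref{a:fw}.
\end{lemma}

\begin{proof}
  For bounded and globally Lipschitz coefficients, possibly degenerate,
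  item (iii) of Assumption~\ref{a:fw} is \cite[Thm.~5.6.12]{dz}. Item
  (ii) holds because the path in \eqref{act} depends continuously on
  $(Y_0,u)$, when $u$ ranges over a ball of $L^2$ with the weak
  topology. Item (i) is clear.

  In general, replace $b,\sigma$ by bounded Lipschitz coefficients that
  agree with them on $B_\rho$. This changes neither the law nor the
  action on $\{\|X\|_T<\rho\}$. As $\rho$ is arbitrary, we get
  \eqref{f1}, and with it the lower bound in item (iii). Under (B),
  given $K,T,M$, take $\rho$ larger than the corresponding bound. For
  both sets of coefficients, a path from $K$ with $\|Y\|_T\ge\rho$ has
  action larger than $M$, as is seen by stopping it when $|Y|=\rho$.
  Hence $I_{[0,T]}\wedge M$, on paths from $K$, and $\Phi_T(K,M)$ are
  not affected by the replacement. Moreover, for $x\in K$,
  \[
    \varlimsup_{\epsilon\to0,\ y\to x}\epsilon\log
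    \bb P^\epsilon_y(\|X\|_T\ge\rho)\le-M .
  \]
  Item (ii) follows, and so does the upper bound in item (iii) on
  letting $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
  Choose $C_0\ge0$ such that
  \begin{equation}
    \label{psi}
    \Psi:=C_0-H\ge1 .
  \end{equation}
  Since $L_\epsilon U\le C_0$ and $U$ diverges at infinity, there is no
  explosion. If $\dot Y=b(Y)+\sigma(Y)u$, then
  \[
    \frac d{dt}U(Y)\le b\cdot\nabla U+\nabla U\cdot a\nabla U
    +\frac14|u|^2\le C_0+\frac14|u|^2 .
  \]
  This gives (B), hence Assumption~\ref{a:fw}. Next,
  $\epsilon\,e^{-U/\epsilon}L_\epsilon e^{U/\epsilon}\le H$ and $U\ge0$.
  By It\^o's formula, for each bounded stopping time $\tau$,
  \begin{equation}
    \label{sm}
    \bb E^\epsilon_x\Big(\exp\Big\{-\frac1\epsilon
    \int_0^\tau\!dt\,H(X_t)\Big\}\Big)\le e^{U(x)/\epsilon}.
  \end{equation}
  Choose $r$ such that $H(x)\le-\lambda$ for $|x|\ge r$. Taking
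  $\tau=\tau_r\wedge t$ and letting $t\to\infty$, we get
  $\epsilon\log\bb E^\epsilon_x(e^{\lambda\tau_r/\epsilon})\le
  U(x)+\lambda+C_0$, which is (R). The last statement follows from
  Theorem~\ref{t:1}.
\end{proof}

The time-first principle only controls windows longer than some
unspecified function of $\epsilon$. To obtain (R) from it, we use that a
long excursion can be repeated many times. This bounds the excursions
from the best starting point, and Harnack's inequality extends the bound
to all starting points. Set $\zeta_r:=\inf\{t\ge0\colon|X_t|<r\}$, so
that $\tau_r=1+\zeta_r\circ\theta_1$.

\begin{proof}[Proof of Theorem~\ref{t:3}, item (i)]
  By Lemma~\ref{l:3} and Theorem~\ref{t:1}, (B) and (R) imply the joint
  principle, which implies the time-first one. Assume now the time-first
  principle. We prove (R) in the first three steps and (B) in the last.
  Fix $\lambda>0$ and $r$ such that $\ell(r)>\lambda+1$. Below,
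  $\epsilon$ is small and $C$ denotes constants independent of
  $\epsilon$.

  \smallskip\noindent\emph{Step 1.}
  For each small $\epsilon$ there is $T_\epsilon$ such that
  $\bb P^\epsilon_0(R_T\in\ms C_r)\le e^{-(\lambda+1)T/\epsilon}$ for
  $T\ge T_\epsilon$. Up to time $\tau^{(k)}_r$, the path spends a time
  at most $k$ in $\{|x|<r\}$. Hence
  $\{\tau^{(k)}_r>T\}\subset\{R_T\in\ms C_r\}$ for $T\ge2k$. If
  $2k\ge T_\epsilon$, the strong Markov property and the computation in
  \eqref{tail} give
  \begin{equation*}
    \Big[\inf_{x\in B_r}\bb E^\epsilon_x
    \big(e^{\lambda\tau_r/\epsilon}\big)\Big]^k
    \le\bb E^\epsilon_0\big(e^{\lambda\tau_r^{(k)}/\epsilon}\big)
    \le e^{2\lambda k/\epsilon}+\lambda .
  \end{equation*}
  Letting $k\to\infty$,
  \begin{equation}
    \label{best}
    \inf_{x\in B_r}\bb E^\epsilon_x\big(e^{\lambda\tau_r/\epsilon}\big)
    \le e^{2\lambda/\epsilon}.
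  \end{equation}

  \smallskip\noindent\emph{Step 2.}
  Fix $\rho>r+1$. We show that
  $u(z):=\bb E^\epsilon_z(e^{\lambda\zeta_r/\epsilon})\le e^{C/\epsilon}$
  for $r+1\le|z|\le\rho$. By interior parabolic regularity,
  $p(t,x):=\bb P^\epsilon_x(\zeta_r>t)$ is a classical solution to
  $\partial_tp=L_\epsilon p$ for $t>0$ and $|x|>r$. The function
  $v(s,y):=p(\epsilon s,\epsilon y)$ then solves
  \begin{equation*}
    \partial_sv=\tr\big(a(\epsilon y)D^2v\big)+b(\epsilon y)\cdot\nabla v .
  \end{equation*}
  Recall the Harnack inequality of Krylov and Safonov \cite{krs}. A
  non-negative solution to such an equation in the cylinder
  $(s-1,s+2)\times\{y'\colon|y'-y|<2\}$ satisfies
  $v(s,y)\le C_1v(s+1,y')$ for $|y'-y|\le1$. The constant $C_1$ depends
  only on $n$, the ellipticity constants, and the bound on the drift in
  the cylinder. Since $p$ is non-increasing in $t$, we deduce
  \[
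    p(t,x)\le C_1\,p(t,x')\qquad\text{if }\ t\ge1,\quad
    r+\tfrac12\le|x|\le\rho+1,\quad|x-x'|\le\epsilon,
  \]
  with $C_1$ independent of $\epsilon$. Iterating at most $1/\epsilon$
  times, $p(t,z)\le e^{C/\epsilon}p(t,y)$ for $t\ge1$ and $|y-z|<1/2$.
  Since $u=1+(\lambda/\epsilon)\int_0^\infty dt\,
  e^{\lambda t/\epsilon}p(t,\cdot)$, this yields
  $u(z)\le e^{\lambda/\epsilon}+e^{C/\epsilon}u(y)$. As $u\ge1$, we have
  $u(z)\le e^{C/\epsilon}u(y)$ for a new constant $C$.

  By \eqref{f1} applied to segments and by compactness,
  $\bb P^\epsilon_x(|X_1-z|<1/2)\ge e^{-C/\epsilon}$ for all $x\in B_r$
  and $z\in B_\rho$. Hence, for every $x\in B_r$,
  \[
    \bb E^\epsilon_x\big(e^{\lambda\tau_r/\epsilon}\big)
    \ge\bb E^\epsilon_x\big(u(X_1)\big)\ge e^{-C/\epsilon}u(z).
  \]
  The claim follows from \eqref{best}.

  \smallskip\noindent\emph{Step 3.}
  We prove (R) with radius $r+1$. Given a compact $K$, pick $\rho>r+1$
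  with $K\subset B_{\rho-1}$ and write $\zeta:=\zeta_{r+1}$. We have
  $\zeta\le\zeta_r$, and $\zeta=0$ if $|X_0|<r+1$. By Step 2,
  $\bb E^\epsilon_z(e^{\lambda\zeta/\epsilon})\le e^{C/\epsilon}$ for
  all $z\in B_\rho$. Let $s_1$ be the first time at which $|X|=\rho$,
  and let $s_{k+1}$ be the first such time after
  $s_k+\zeta\circ\theta_{s_k}$. If $|X_1|>\rho$, then
  $\tau_{r+1}=s_k+\zeta\circ\theta_{s_k}$ for the last $k$ with
  $s_k\le1$. If $|X_1|\le\rho$ we use
  $\tau_{r+1}=1+\zeta\circ\theta_1$. Thus, for $x\in K$,
  \begin{equation*}
    \bb E^\epsilon_x\big(e^{\lambda\tau_{r+1}/\epsilon}\big)
    \le e^{(\lambda+C)/\epsilon}
    \Big[1+\sum_{k\ge1}\bb P^\epsilon_x(s_k\le1)\Big].
  \end{equation*}
  The coefficients are bounded on $B_\rho$, so there is $q<1$,
  independent of $\epsilon$, such that
  $\bb E^\epsilon_y(e^{-s_1})\le q$ for $y\in B_{r+1}$. Hence
  $\bb P^\epsilon_x(s_k\le1)\le e\,q^{k-1}$, and (R) follows.

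  \smallskip\noindent\emph{Step 4.}
  Let now $r$ be the radius that (R) associates to $\lambda=1$, so that
  $\bb E^\epsilon_x(e^{\tau_r/\epsilon})\le e^{C/\epsilon}$ on $B_r$.
  Suppose that (B) fails. Adding an initial segment to the paths, we
  find $S\in\bb N$ and $M>1$ such that, for every $\rho$ and every
  $x\in B_r$, some path from $x$ leaves $B_{\rho+1}$ within time $S$ and
  with action at most $M-1$. Set $S':=CS+M$. Use \eqref{f1} with
  compactness, and Chebyshev's inequality. For all $x\in B_r$ and for
  $\epsilon$ small, depending on $\rho$, they give respectively
  \[
    \bb P^\epsilon_x(\|X\|_S>\rho)\ge2e^{-M/\epsilon},\qquad
    \bb P^\epsilon_x(\tau^{(S)}_r>S')\le e^{-M/\epsilon}.
  \]
  So, with probability at least $e^{-M/\epsilon}$, the cycle
  $[0,\tau^{(S)}_r]$ has length in $[1,S']$ and contains an exit from
  $B_\rho$. The first $\lceil T\rceil$ consecutive cycles all have these
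  properties with probability at least $e^{-M(T+1)/\epsilon}$. On this
  event every subinterval of $[0,T)$ of length $2S'$ contains a whole
  cycle. For $T\ge4S'$, the empirical process then belongs to
  \[
    \ms C'_\rho:=\big\{P\colon P(\|X\|_{2S'}\ge\rho)\ge1/2\big\}.
  \]
  These sets are closed, so the time-first upper bound gives
  $\inf_{\ms C'_\rho}\ms I\le M$ for all $\rho$. As they decrease to the
  empty set, this contradicts the goodness of $\ms I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}, item (ii)]
  Suppose that the noise-first principle holds and that a solution to
  $\dot x=b(x)$ tends to infinity. It has zero action. By \eqref{f1},
  for each $r$ and all large $T$ we have
  $\epsilon\log\bb P^\epsilon_{x_0}(R_T\in\ms C_r)\to0$. Then
  $\ell(r)=0$ for all $r$, against \eqref{ell}. It remains to show that
  the deterministic criterion implies (B) and (R). By \eqref{osl},
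  $b(x)\cdot x\le C(1+|x|^2)$. Since $a$ is bounded, Gronwall's lemma
  gives (B), as well as global existence for the ordinary differential
  equations below.

  \smallskip\noindent\emph{Step 1. A bound on the action.}
  Take $r$ so large that $\ell(r)>0$. Call a path $Y$ on $[0,T]$
  \emph{remote} if $T\ge2$ and $|Y_t|\ge r$ on a set of times of measure
  at least $3T/4$. Let $\kappa(y,x)$ be the action of the segment from
  $y$ to $x$ run in unit time, a locally bounded function. Closing a
  remote path by a segment gives a loop of period $T+1$. Its empirical
  process lies in $\ms C_r$, and $\ms I$ evaluated there is the action
  of the loop divided by $T+1$. Hence
  \begin{equation*}
    I_{[0,T]}(Y)+\kappa(Y_T,Y_0)\ge\ell(r)\,T .
  \end{equation*}
  It follows that every solution to $\dot x=b(x)$ visits $B_r$.
  Otherwise it would be remote, and we would reach a contradiction by
  letting $T\to\infty$ along times at which it stays bounded. We can
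  thus prolong any remote path along the flow until it is in $B_r$. It
  remains remote and its action does not change. Therefore, for $K$
  compact,
  \begin{equation}
    \label{rem}
    I_{[0,T]}(Y)\ge\ell(r)\,T-\kappa_{K,r}\qquad
    \text{if $Y$ is remote and $Y_0\in K$,}
  \end{equation}
  where $\kappa_{K,r}:=\sup_{B_r\times K}\kappa$.

  \smallskip\noindent\emph{Step 2. A smooth path that follows the
    diffusion.}
  Let $Y$ solve $\dot Y=b(Y)+(L+1)(X-Y)$ with $Y_0=X_0$. Set $D:=X-Y$
  and $Q_T:=\int_0^Tdt\,|D_t|^2$. By uniform ellipticity,
  $I_{[0,T]}(Y)\le C_1Q_T$ for some $C_1\ge1$. By It\^o's formula and
  \eqref{osl}, for $\epsilon\le1$,
  \[
    0\le\frac12|D_T|^2\le C_2T-Q_T+N_T,\qquad
    N_T:=\int_0^TD_t\cdot dM_t .
  \]
  Choose $\gamma>0$ such that $a\le1/(2\gamma)$, so that
  $\langle N\rangle_T\le\epsilon Q_T/\gamma$. Then
  \[
    \frac\gamma\epsilon N_T-\frac{\gamma^2}{2\epsilon^2}\langle N\rangle_T
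    \ge\frac\gamma{2\epsilon}\,(Q_T-2C_2T),
  \]
  and therefore
  $\bb E^\epsilon_x\big(e^{\gamma(Q_T-2C_2T)/(2\epsilon)}\big)\le1$.

  Let $x\in K$, $T\ge8$, and $\tau_{2r}>T$. Either $|D_t|>r$ on a set of
  times of measure at least $T/8$, or $Y$ is remote. By \eqref{rem}, in
  both cases $Q_T\ge m(r)T-\kappa_{K,r}$, where
  $m(r):=\min\{r^2/8,\ell(r)/C_1\}$. Hence
  \begin{equation*}
    \bb P^\epsilon_x(\tau_{2r}>T)\le\exp\Big\{\frac\gamma{2\epsilon}
    \big(\kappa_{K,r}-[m(r)-2C_2]\,T\big)\Big\}.
  \end{equation*}
  Since $m(r)\to+\infty$ by \eqref{ell}, condition (R) follows.
\end{proof}

In the counterexample the potential has a sequence of deep wells, each
drained by a very narrow channel. The action does not see the width of
the channels, but at fixed noise the diffusion is trapped in the wells.

\begin{proof}[Proof of Theorem~\ref{t:3}, item (iii)]
  Write $z=(x,y)\in\bb R^2$ and set $\delta(x):=e^{-x^4}$. Let $\psi$ be
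  smooth, even, non-decreasing on $[0,\infty)$, equal to $0$ on $[0,1]$
  and to $1$ on $[2,\infty)$. Define
  \begin{equation*}
    V(x,y):=x^2+y^2+\langle x\rangle\sqrt{y^2+\delta(x)^2}
    +x^2\sin^2(\pi x)\,\psi\big(y/\delta(x)\big).
  \end{equation*}
  All the terms of $\partial_yV$ have the sign of $y$. Hence
  $|\partial_yV|\ge2|y|+\langle x\rangle/\sqrt2$ for $|y|\ge\delta(x)$.
  For $|y|<\delta(x)$ the last term of $V$ vanishes and
  $\partial_xV=2x+O(1)$. Thus $|\nabla V|\to\infty$. The diffusion is
  reversible with respect to the finite measure
  $d\mu:=e^{-V/\epsilon}dz$, so it is recurrent and does not explode.

  Expanding the square,
  \[
    I_{[0,T]}(Y)\ge\frac12\big[V(Y_T)-V(Y_0)\big]
    +\frac14\int_0^T\!dt\,|\nabla V(Y_t)|^2 .
  \]
  This gives (B), hence Assumption~\ref{a:fw}. By \eqref{f3} it also
  gives $\Lambda(\lambda\wedge\frac14|\nabla V(X_0)|^2)=0$ for every
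  $\lambda$, when $\Lambda$ is defined by the noise-first limit. So
  \eqref{tight} holds for this limit. The noise-first principle follows
  from Proposition~\ref{p:ub} and items (ii), (iii) of
  Theorem~\ref{t:1}.

  We now show that
  $\bb E^\epsilon_0(e^{\lambda\tau_r/\epsilon})=+\infty$ for all
  $\epsilon,\lambda,r>0$. By item (i), this concludes the proof. Let
  $\phi\colon\bb R\to[0,1]$ be smooth, equal to $1$ on $[-1/4,1/4]$, and
  supported in $[-1/2,1/2]$. For large integers $k$ set
  $\phi_k(x,y):=\phi(x-k)\,\phi(y/(4k))$. Where $\nabla\phi_k\neq0$,
  either $|y|\ge k$ or $\sin^2(\pi x)\ge1/2$. There we have
  $V\ge\frac32(k-1)^2$, except in the channel $|y|\le2\delta(x)$. On the
  other hand, if $|x-k|\le1/k$ and $|y|\le1$ then $\phi_k=1$ and
  $V\le k^2+Ck$. Hence, for fixed $\epsilon$,
  \begin{equation*}
    q_k:=\frac{\epsilon\int\!d\mu\,|\nabla\phi_k|^2}{\int\!d\mu\,\phi_k^2}
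    \le C\,\frac{k\,e^{-3(k-1)^2/(2\epsilon)}+e^{-(k-1)^4}}
    {k^{-1}e^{-(k^2+Ck)/\epsilon}}\longrightarrow0 .
  \end{equation*}
  The semigroup of the process killed at time $\zeta_r$ is self-adjoint
  in $L^2(\mu)$, with Dirichlet form
  $\epsilon\int\!d\mu\,|\nabla f|^2$. For $k>r+1$, the spectral theorem
  and Jensen's inequality give
  \[
    \int\!d\mu(z)\,\phi_k(z)\,\bb P^\epsilon_z(\zeta_r>t)
    \ge\int\!d\mu(z)\,\phi_k(z)\,
    \bb E^\epsilon_z\big(\phi_k(X_t)\one\{\zeta_r>t\}\big)
    \ge e^{-q_kt}\!\int\!d\mu\,\phi_k^2 .
  \]
  Choosing $k$ with $q_k\le\lambda/\epsilon$, we see that
  $u(z)=\bb E^\epsilon_z(e^{\lambda\zeta_r/\epsilon})$ is not locally
  integrable. Since $X_1$ has a continuous and positive density,
  $\bb E^\epsilon_0(e^{\lambda\tau_r/\epsilon})\ge
  \bb E^\epsilon_0(u(X_1))=+\infty$.
\end{proof}

\section{The Gallavotti-Cohen observable in the joint limit}
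\label{s:6}

Given $F\in C^1(\bb R^n;\bb R^n)$, consider the Stratonovich integral
and its stationary counterpart
\begin{equation*}
  W_T:=\frac1T\int_0^TF(X_t)\circ dX_t,\qquad
  \ms W(P):=\int\!dP(X)\int_0^1\!dt\,F(X_t)\cdot\dot X_t .
\end{equation*}
For $b=-a\nabla V+c$ and $F=a^{-1}c$, $W_T$ is the Gallavotti-Cohen
observable as defined in \cite{bgl}. Recall $\Psi$ and $C_0$ from
\eqref{psi}.

\begin{theorem}
  \label{t:4}
  Consider a controllable diffusion satisfying \eqref{lyap}. Assume
  that, as $|x|\to\infty$,
  \begin{equation}
    \label{gf}
    |F\cdot b|+F\cdot aF=o(\Psi),\qquad\tr(a\,DF)=O(\Psi).
  \end{equation}
  Then $\ms W$ is well defined on $\{\ms I<+\infty\}$. In the
  unrestricted joint limit, and uniformly for the initial point in
  compact sets, $W_T$ satisfies the large deviation principle with
  speed $T/\epsilon$ and good convex rate function
  \[
    s(q):=\inf\big\{\ms I(P)\colon\ms I(P)<+\infty,\ \ms W(P)=q\big\}.
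  \]
\end{theorem}

In the setting of \cite{bgl}, $F=a^{-1}c$ is bounded with bounded
derivatives, and \eqref{gf} follows from \eqref{hbgl}. Thus
\cite[Thm.~5.2]{bgl} holds in the joint limit, and its additional
hypothesis $|x|\le C(1+|\nabla V(x)|^2)$ can be dropped. The symmetry
$s(-q)=s(q)+q$ follows as in that paper, since time reversal changes
$\ms W$ into $-\ms W$ and $\ms I$ into $\ms I+\ms W$
\cite[Prop.~5.1]{bgl}. Theorem~\ref{t:4} also applies to the power
$T^{-1}\int_0^Tc(q)\cdot dq$ of the non-conservative force in the
Langevin dynamics of Section~\ref{s:2}.

\begin{proof}
  We use the following form of the contraction principle
  \cite[Thm.~4.2.23]{dz}, along arbitrary sequences $\epsilon_k\to0$,
  $T_k\to\infty$, $x_k\in K$. Given the joint principle for $R_T$, the
  principle for $W_T$ with good rate function $s$ follows if there are
  continuous $\ms W_m\colon\ms P_\theta\to\bb R$ such that, for all
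  $\alpha,\kappa>0$ and all compact $K$,
  \begin{gather}
    \label{c1}
    \lim_{m\to\infty}\ \sup_{\ms I(P)\le\alpha}
    |\ms W(P)-\ms W_m(P)|=0,\\
    \label{c2}
    \lim_{m\to\infty}\ \varlimsup_{T,\epsilon}\ \sup_{x\in K}
    \frac\epsilon T\log\bb P^\epsilon_x
    \big(|W_T-\ms W_m(R_T)|>2\kappa\big)=-\infty .
  \end{gather}
  The convexity of $s$ is clear, as $\ms I$ and $\ms W$ are affine.

  \smallskip\noindent\emph{Step 1. Definition of $\ms W_m$.}
  Let $F_m(x):=[1\wedge(m-|x|)^+]F(x)$. Let
  $\psi\colon\bb R^n\to\bb R^n$ be smooth, supported in $B_1$, and equal
  to the identity near $0$. Set $\phi_m(x,y):=F_m(x)\cdot\psi(y-x)$, so
  that $\phi_m(x,x)=0$ and $\nabla_y\phi_m(x,x)=F_m(x)$. For
  $\delta\in(0,1)$, to be chosen depending on $m$, define
  \begin{gather*}
    \ms W_m(P):=\frac1\delta\int\!dP(X)\,\phi_m(X_0,X_\delta),\qquad
    G_s:=\frac1\delta\int_{(s-\delta)^+}^s\!dt\,
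    \nabla_y\phi_m(X_t,X_s),\\
    D_s:=F(X_s)-G_s,\qquad
    e_s:=|D_s\cdot b(X_s)|+D_s\cdot a(X_s)D_s .
  \end{gather*}
  The map $\ms W_m$ is continuous. Below, $C_m$ denotes constants that
  do not depend on $\delta$, $\epsilon$, $T$. The difference
  $F_m(X_s)-G_s$ vanishes if $|X_s|\ge m+1$ and is bounded by $C_m$. For
  $s\ge\delta$ it is bounded by $C_m(1\wedge\osc_{[s-\delta,s]}X)$,
  where $\osc$ denotes the oscillation. Use \eqref{gf} to estimate the
  contribution of $F-F_m$. We find $\eta_m\to0$ such that
  $e_s\le\eta_m\Psi(X_s)+C_m$ for all $s$, and
  \[
    e_s\le\eta_m\Psi(X_s)+C_m\big(1\wedge\osc_{[s-\delta,s]}X\big)
    \qquad\text{for } s\ge\delta .
  \]
  We have shown that (R) implies \eqref{tight}, so Lemma~\ref{l:2}
  applies. With its notation,
  \[
    1\wedge\osc_{[0,\delta]}X\le\sup_{Y\in\Gamma_j}\omega_\delta(Y)
    +\frac2j\,g_{j,j}(X).
  \]
  Choose $j\ge2mC_m$, then $\delta$ such that
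  $C_m\sup_{\Gamma_j}\omega_\delta\le1/m$, and set $g_m:=g_{j,j}$.
  Recall that $\Psi\ge1$. After replacing $\eta_m$ by $\eta_m+1/m$,
  \begin{equation}
    \label{es}
    e_s\le\eta_m\big[\Psi(X_s)+g_m(\theta_{s-\delta}X)\big]
    \qquad\text{for } s\ge\delta .
  \end{equation}
  Note that $\Lambda(g_m)=0$ and, by \eqref{sm},
  $\Lambda(\Psi(X_0))\le C_0$.

  \smallskip\noindent\emph{Step 2. Proof of \eqref{c1}.}
  Let $\ms I(P)\le\alpha$. By Lemma~\ref{l:1} and monotone convergence,
  $P(g_m)\le\alpha$ and $P(\Psi(X_0))\le\alpha+C_0$. Moreover, $P$-a.s.\
  $\dot X=b(X)+\sigma(X)u$, where the control $u$ of minimal norm
  satisfies $\int\!dP\int_1^2ds\,|u_s|^2\le4\alpha$. For any vector $v$
  we have $|v\cdot\dot X|\le|v\cdot b|+(v\cdot av)^{1/2}|u|$. By
  \eqref{gf}, $\ms W(P)$ is thus well defined. Write
  $\phi_m(X_t,X_{t+\delta})=\int_t^{t+\delta}ds\,
  \nabla_y\phi_m(X_t,X_s)\cdot\dot X_s$. Translation invariance then
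  gives
  \[
    \ms W(P)-\ms W_m(P)=\int\!dP\int_1^2\!ds\,D_s\cdot\dot X_s .
  \]
  By \eqref{es} and the Cauchy-Schwarz inequality, the absolute value of
  this difference is at most
  $\eta_m(2\alpha+C_0)+2[\alpha\,\eta_m(2\alpha+C_0)]^{1/2}$.

  \smallskip\noindent\emph{Step 3. Proof of \eqref{c2}.}
  In It\^o form,
  \[
    T\,W_T=\int_0^TF(X_s)\cdot dX_s+\epsilon\int_0^T\!ds\,\tr(a\,DF)(X_s).
  \]
  The quantity $T\,\ms W_m(R_T)$ differs by at most $2\sup|\phi_m|$ from
  $\delta^{-1}\int_0^Tdt\,\phi_m(X_t,X_{(t+\delta)\wedge T})$. By
  It\^o's formula in the second variable and the stochastic Fubini
  theorem, the latter differs by at most $C_m\epsilon T$ from
  $\int_0^TG_s\cdot dX_s$. Set
  \[
    Z_T:=\int_0^T\!ds\,\big[\Psi(X_s)+g_m(\theta_sX)\big]\ge T,\qquad
    N_T:=\int_0^TD_s\cdot dM_s .
  \]
  By \eqref{es}, $\int_0^Tds\,e_s\le\eta_mZ_T+C_m$. Hence
  \begin{gather*}
    T\,|W_T-\ms W_m(R_T)|\le|N_T|+(\eta_m+C_m\epsilon)Z_T+C_m,\\
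    \langle N\rangle_T\le2\epsilon\,(\eta_mZ_T+C_m).
  \end{gather*}
  Fix $m$ with $3\sqrt{\eta_m}\le\kappa$. Suppose that
  $Z_T\le2T/\sqrt{\eta_m}$, with $T$ large and $\epsilon$ small. Then
  the event in \eqref{c2} implies $|N_T|>\kappa T$ and
  $\langle N\rangle_T\le6\epsilon\sqrt{\eta_m}\,T$. By the exponential
  martingale inequality, this has probability at most
  $2\exp\{-\kappa^2T/(12\epsilon\sqrt{\eta_m})\}$. The probability that
  $Z_T>2T/\sqrt{\eta_m}$ is estimated by Chebyshev's inequality, using
  $\Lambda(g_m)=0$ and $\Lambda(\Psi(X_0))\le C_0$. Altogether, the
  upper limit in \eqref{c2} is at most
  \[
    \max\Big\{C_0-\frac1{\sqrt{\eta_m}},\
    -\frac{\kappa^2}{12\sqrt{\eta_m}}\Big\},
  \]
  which tends to $-\infty$ as $m\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bdg} L. Bertini, G. Di Ges\`u, \emph{Small noise asymptotic of
  the Gallavotti-Cohen functional for diffusion processes.} ALEA Lat.
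  Am. J. Probab. Math. Stat. \textbf{12} (2015), 743--763.

\bibitem{bgl} L. Bertini, D. Gabrielli, C. Landim, \emph{Large
  deviations for diffusions: Donsker-Varadhan meet Freidlin-Wentzell.}
  arXiv:2211.02593.

\bibitem{bi} P. Billingsley, \emph{Convergence of probability
  measures.} Wiley, New York, 1968.

\bibitem{bc} A. Budhiraja, S. Cerrai, \emph{Large deviations for
  long-time occupation measures of stochastic evolution equations with
  small, asymptotically rough noise.} arXiv:2607.17255.

\bibitem{bs} A. Budhiraja, J. Sullivan, \emph{Long-time large deviation
  asymptotics for mean-field granular media equations.}
  arXiv:2610.09038.

\bibitem{bz} A. Budhiraja, P. Zoubouloglou, \emph{Large deviations for
  small noise diffusions over long time.} Trans. Amer. Math. Soc. Ser. B
  \textbf{11} (2024), 1--63.

\bibitem{dz} A. Dembo, O. Zeitouni, \emph{Large deviations techniques
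  and applications.} Second edition, Springer, New York, 1998.

\bibitem{ds} J.-D. Deuschel, D. W. Stroock, \emph{Large deviations.}
  Academic Press, Boston, 1989.

\bibitem{dgm} G. Di Ges\`u, M. Mariani, \emph{Full metastable
  asymptotic of the Fisher information.} SIAM J. Math. Anal.
  \textbf{49} (2017), 3048--3072.

\bibitem{dv} M. D. Donsker, S. R. S. Varadhan, \emph{Asymptotic
  evaluation of certain Markov process expectations for large time,
  I--IV.} Comm. Pure Appl. Math. \textbf{28} (1975), \textbf{29} (1976),
  \textbf{36} (1983).

\bibitem{dw} P. Dupuis, G.-J. Wu, \emph{Large deviation properties of
  the empirical measure of a metastable small noise diffusion.}
  arXiv:2002.12722.

\bibitem{fw} M. I. Freidlin, A. D. Wentzell, \emph{Random perturbations
  of dynamical systems.} Third edition, Springer, Heidelberg, 2012.

\bibitem{gc} G. Gallavotti, E. G. D. Cohen, \emph{Dynamical ensembles
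  in stationary states.} J. Stat. Phys. \textbf{80} (1995), 931--970.

\bibitem{ks} D. Kim, I. Seo, \emph{Gamma expansions of level two large
  deviation rate functionals for metastable diffusions.}
  arXiv:2610.22117.

\bibitem{ko} M. Koresski, \emph{Vanishing-noise asymptotics for
  Donsker-Varadhan rate functions on the circle.} arXiv:2609.30113.

\bibitem{krs} N. V. Krylov, M. V. Safonov, \emph{A certain property of
  solutions of parabolic equations with measurable coefficients.} Math.
  USSR-Izv. \textbf{16} (1981), 151--164.

\bibitem{ls} J. L. Lebowitz, H. Spohn, \emph{A Gallavotti-Cohen-type
  symmetry in the large deviation functional for stochastic dynamics.}
  J. Stat. Phys. \textbf{95} (1999), 333--365.

\bibitem{wu} L. Wu, \emph{Large and moderate deviations and exponential
  convergence for stochastic damping Hamiltonian systems.} Stochastic
  Process. Appl. \textbf{91} (2001), 205--238.

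\end{thebibliography}

\end{document}
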